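\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\ltw}{ltw}
\DeclareMathOperator{\qn}{qn}
\newcommand{\nm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\begin{document}

\noindent{\Large\bfseries Layered Treewidth of Apex-Minor-Free Graphs\\[0.5ex] without the Graph Minor Structure Theorem}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\emph{Abstract.} Dujmovi\'c, Morin and Wood proved that graphs excluding a fixed apex graph as a minor have bounded layered treewidth. Their proof uses the Graph Minor Structure Theorem, and they asked for a proof that avoids it and gives reasonable bounds. We give such a proof. If the excluded apex graph has $t$ vertices, then the layered treewidth is at most $t^5\log^{O(1)}t$. The proof reduces the problem to bounding the ordinary treewidth of graphs of radius $O(\log t)$. For every excluded apex graph, this reduction is optimal up to a factor $O(t\log^3t)$.

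For $K_{3,t}$-minor-free graphs, which include the graphs of Euler genus at most $(t-3)/2$, we prove that the layered treewidth is $O(t)$. We also prove a product structure theorem for these graphs, which shows that their queue-number and nonrepetitive chromatic number are $O(t)$. These three bounds are optimal up to a constant factor.

\tableofcontents

\section{Introduction}

Two tools recur in the study of planar graphs: breadth-first layerings, which control distances, and tree decompositions, which control separators. Layered treewidth measures how well the two can be used together. It was introduced by Dujmovi\'c, Morin and Wood~\cite{DMW} and independently by Shahrokhi~\cite{Sha}. It is the forerunner of the product structure theorems that settled long-standing problems on queue layouts~\cite{DJMMUW} and nonrepetitive colourings~\cite{DEJWW}.

The main theorem of \cite{DMW} says that a minor-closed class has bounded layered treewidth if and only if it excludes an apex graph.\footnote{A graph is \emph{apex} if deleting some vertex leaves a planar graph. We use the standard definitions of minors, tree decompositions and treewidth; see \cite{DMW}. Logarithms are binary, and $O^*$ hides factors that are polylogarithmic in its argument.} The proof relies on the Graph Minor Structure Theorem~\cite{RS16}, in the form due to Dvo\v{r}\'ak and Thomas~\cite{DT}, and gives no explicit bound. The last section of \cite{DMW} asks for a proof that avoids the structure theorem and gives reasonable bounds. This paper provides one. We first describe the general result, then an optimal bound for $K_{3,t}$-minor-free graphs, and then some applications.

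\subsection{Layered Treewidth}

A \emph{layering} of a graph $G$ is an ordered partition of $V(G)$ into \emph{layers}, such that the ends of each edge lie in the same layer or in consecutive layers. The \emph{layered treewidth} $\ltw(G)$ is the least $\ell$ for which $G$ has a layering and a tree decomposition such that each bag has at most $\ell$ vertices in each layer. For an apex graph $H$ with $t$ vertices, let $\ell(H)$ be the maximum layered treewidth of an $H$-minor-free graph. Let $w(H,r)$ be the maximum treewidth of an $H$-minor-free graph with radius at most $r$.

Good bounds on $\ell(H)$ are known for special $H$. For example, if $H$ is an apex-forest, then even the layered pathwidth is at most $t-2$, as proved by Claus, Hodor, Joret and Morin~\cite{CHJM}, improving on~\cite{HLMR}. For general $H$, Gorsky, Protopapas and Wiederrecht~\cite{GPW} recently sketched a polynomial version of the local structure theorem for apex-minor-free graphs, building on~\cite{GSW}. They leave the passage to a global theorem to the reader. Carried through, this route would bound $\ell(H)$ by a polynomial of unspecified degree, again by way of the structure theorem. Without the structure theorem, Hendrey and Wood~\cite{HW} proved that $w(H,r)\in O^*(r^9t^{18})$ and $w(H,r)\leq t^{O(t)}r$. Such bounds are necessary for bounded layered treewidth, but they do not produce a single decomposition that works for all layers.

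We prove that, for some $r\in O(\log t)$,
\begin{equation}\label{eq:intro}
\frac{w(H,r)+1}{2r+1}\;\leq\;\ell(H)\;\leq\;O(t\log^2t)\cdot(w(H,r)+1),
\end{equation}
and we deduce that $\ell(H)\in O^*(t^5)$ (Theorem~\ref{thm:main} in Section~\ref{sec:apex}). The exponent $5$ uses a theorem from a recent preprint of Hajiaghayi~\cite{Haj}. With the grid theorem of Chuzhoy and Tan~\cite{CT} in its place, the exponent is $10$. Along the way, we show that the side of a grid minor in an $H$-minor-free graph of radius $r$ is $O(rt)$ (Theorem~\ref{thm:grid}), improving the $O(rt^2)$ bound of~\cite{HW}.

In fact we prove more: for \emph{every} rooted spanning tree, there is a tree decomposition whose bags are covered by $O^*(t^5)$ paths from the root. Separators made of such paths have previously been obtained from the structure theorem; see Le~\cite{Le}. Our proof is a bootstrapping argument. Let $L$ be the least number of paths per bag that suffices. An optimal decomposition, however large $L$ is, lets us find the relevant part of the graph near $L^{O(1)}$ paths from the root. Contracting suitable subpaths of these paths gives minors of radius $O(\log L)$. This leads to an inequality $L\leq(t\log L)^{O(1)}$, which bounds $L$ in terms of $t$.

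\subsection{Complete Bipartite Minors}

Graphs of Euler genus $g$ have layered treewidth at most $2g+3$ \cite{DMW}, and they have no $K_{3,2g+3}$-minor. We show that the excluded minor alone is responsible for the linear bound: every $K_{3,t}$-minor-free graph has layered treewidth at most $24(t-1)$ (Theorem~\ref{thm:k3t} in Section~\ref{sec:k3t}). This is optimal up to the constant, since $K_{t+2}$ is $K_{3,t}$-minor-free and has layered treewidth $\lceil(t+2)/2\rceil$. The proof is short and uses no grid theorem. The closest earlier result is due to van den Heuvel and Wood~\cite{vdHW}, who partition such graphs using breadth-first subtrees with $O(t)$ leaves. Their subtrees are taken in different subgraphs, and so do not respect a common layering.

\subsection{Product Structure and its Applications}

A product structure theorem places a graph inside a strong product $J\boxtimes P\boxtimes K_m$, where $J$ has small treewidth and $P$ is a path. Such a theorem was proved for apex-minor-free graphs in \cite{DJMMUW} using the structure theorem. Illingworth, Scott and Wood~\cite{ISW} showed how to derive it from a bound on layered treewidth. So we obtain it without the structure theorem, with $\tw(J)\leq t-2$ and $m\in O^*(t^5)$. For $K_{3,t}$-minor-free graphs we obtain $\tw(J)\leq3$ and $m=6(t-1)$ directly. This determines the maximum queue-number and the maximum nonrepetitive chromatic number of these graphs up to a constant factor. These consequences are collected in Section~\ref{sec:app}.

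\section{Root Paths and Tree Decompositions}

Layered treewidth can be bounded one component at a time. So let $G$ be a connected graph, and let $T$ be a spanning tree of $G$ rooted at a vertex $o$. A vertex set is \emph{connected} if it induces a connected subgraph. We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. If $|A|=|B|$, then a \emph{linkage} from $A$ to $B$ is a set of $|A|$ disjoint $A$--$B$ paths.

A \emph{root path} is a path in $T$ starting at $o$, and a \emph{vertical path} is a subpath of a root path. For $X\subseteq V(G)$, let $\nm{X}$ be the least number of root paths that cover $X$. This equals the number of \emph{leaves} of $X$, which are the vertices of $X$ with no proper descendant in $X$. The \emph{closure} of $X$ consists of $X$ and all ancestors of its vertices, and it has the same leaves as $X$. A set is \emph{closed} if it equals its closure. A \emph{region} is a non-empty connected set that contains every descendant of each of its vertices. If $Z$ is closed, then each component of $G-Z$ is a region.

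Let $\tw(G,T)$ be the least $L$ such that $G$ has a tree decomposition with $\nm{B}\leq L$ for each bag $B$.

\begin{lem}\label{lem:closed}
The value $\tw(G,T)$ is attained by a tree decomposition with closed bags. If $T$ is a breadth-first search tree, then $\ltw(G)\leq\tw(G,T)$.
\end{lem}

\begin{proof}
Replace each bag by its closure. A vertex $v$ is in a new bag if and only if the old bag meets the subtree of $T$ rooted at $v$. That subtree is connected, so these bags form a subtree of the decomposition. For the second claim, note that a root path has at most one vertex in each breadth-first layer.
\end{proof}

The next lemma adapts the usual argument that large treewidth gives a well-linked set~\cite{Reed}.

\begin{lem}\label{lem:linked}
Let $k\geq1$. If $\tw(G,T)>3k$, then there is a set $S$ of $2k$ vertices, no two on a common root path, with the following property. For all disjoint $A,B\subseteq S$ with $|A|=|B|$, every closed set $Y$ that meets all $A$--$B$ paths has $\nm{Y}\geq|A|$.
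\end{lem}

\begin{proof}
Suppose there is no such set. Let $C$ be a region with $\nm{N(C)}<2k$. We show by induction on $|C|$ that $G[C\cup N(C)]$ has a tree decomposition in which each bag is covered by $3k$ root paths and some bag contains $N(C)$. The case $C=V(G)$ is then a contradiction.

Let $Z$ be the closure of $N(C)\cup\{v\}$ for some $v\in C$, and let $S$ be its set of leaves. Then $|S|\leq2k$. If $|S|<2k$, let $Y:=\emptyset$. Otherwise there are disjoint $A,B\subseteq S$ and a closed set $Y$ meeting all $A$--$B$ paths with $\nm{Y}<|A|=|B|\leq k$. Let $X:=(Z\cup Y)\cap(C\cup N(C))$, so $\nm{X}\leq 3k$.

Each component $C'$ of $G[C\setminus X]$ is a region smaller than $C$, and $N(C')\subseteq X$. Let $D$ be the component of $G-Y$ containing $C'$. Then $N(C')\subseteq Y\cup(Z\cap D)$. Since $D$ is a region, the root paths to $S\cap D$ cover $Z\cap D$. Hence $\nm{N(C')}\leq\nm{Y}+|S\cap D|<2k$, where in the case $|S|=2k$ we use that $D$ misses $A$ or $B$. Apply induction to each $C'$, and join a bag containing $N(C')$ to the new bag $X$.
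\end{proof}

We also need the heavy-path decomposition of Sleator and Tarjan~\cite{ST}.

\begin{lem}\label{lem:heavy}
Every non-empty closed set $Z$ can be partitioned into vertical paths so that each root path meets at most $1+\log\nm{Z}$ of them.
\end{lem}

\begin{proof}
For each non-leaf vertex of $Z$, keep the edge to one child in $Z$ that has the most leaves of $Z$ as descendants. When a root path follows any other edge of $T[Z]$, the number of leaves below it at least halves.
\end{proof}

Let $G/Z$ be the graph obtained from $G$ by contracting each of these paths. We call the resulting vertices \emph{anchors}. Each anchor is at distance at most $\log\nm{Z}$ from the anchor containing $o$. The preimage of each vertex of $G/Z$ is a vertical path.

\section{Excluding $K_{3,t}$}\label{sec:k3t}

This section follows the outline of the tripod partition of planar graphs~\cite{PS,DJMMUW}. The new point is that Sperner's Lemma can be replaced by three applications of Menger's Theorem and a pruning argument. The last paragraph of the next proof uses an idea from~\cite{ISW}.

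\begin{lem}\label{lem:tripod}
Let $G$ be $K_{3,t}$-minor-free, where $t\geq2$. Let $C$ be a region. Let $A_1,A_2,A_3$ be disjoint connected sets outside $C$ that cover $N(C)$ and each meet $N(C)$. Then there is a non-empty set $Z\subseteq C$ with $\nm{Z}\leq6(t-1)$ such that each component $C'$ of $G[C\setminus Z]$ is a region and, for some $i$,
\begin{itemize}
\item $C'$ has no neighbour in $A_i$, and
\item some connected set $A_i'$ satisfies $A_i\cup Z\subseteq A_i'\subseteq A_i\cup(C\setminus C')$.
\end{itemize}
\end{lem}

\begin{proof}
Since $C\neq V(G)$, we have $o\notin C$. Let $C_i$ be the set of vertices in $C$ whose nearest ancestor outside $C$ is in $A_i$. The sets $A_i^+:=A_i\cup C_i$ are disjoint and connected. Call $Z\subseteq C$ \emph{upper} if it contains every ancestor in $C$ of each of its vertices.

Fix $\{i,j,l\}=\{1,2,3\}$. A \emph{crossing} is a path in $G[C_i]$ from a vertex with a neighbour in $A_j^+$ to a vertex with a neighbour in $A_l^+$. Let $Z_i\subseteq C_i$ be an upper set meeting every crossing, with $p:=\nm{Z_i}$ minimum. We claim that $p\leq2(t-1)$. For each leaf $v$ of $Z_i$, the vertices of $Z_i$ whose only descendant leaf is $v$ form a vertical path, which we call \emph{pendant}. Let $Z'$ be $Z_i$ minus its pendant paths. Then $Z'$ is upper and $\nm{Z'}\leq p/2$. The set $A_i\cup Z'$ is connected and is adjacent to every pendant path.

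Contract the pendant paths in $G[C_i\setminus Z']$. Every crossing in the resulting graph contains a contracted pendant path. So $t$ disjoint crossings would form a $K_{3,t}$-minor with $A_i\cup Z'$, $A_j^+$ and $A_l^+$. By Menger's Theorem, at most $t-1$ vertices meet all crossings in this graph. Their preimages are vertical paths. Adding these paths and their ancestors in $C$ to $Z'$ gives an upper subset of $C_i$ that meets every crossing. Hence $p\leq p/2+t-1$, as claimed.

Give each component of $G[C_i\setminus Z_i]$ the label $\{i,j\}$ if it has a neighbour in $A_j^+$ for some $j\neq i$, and the label $\{i\}$ otherwise. This is well defined by the choice of $Z_i$. Adjacent labelled components have the same label. So no component of $G[C\setminus(Z_1\cup Z_2\cup Z_3)]$ has neighbours in all of $A_1,A_2,A_3$. Let $Z$ be an inclusion-minimal upper subset of $Z_1\cup Z_2\cup Z_3$ with this property. Then $Z\neq\emptyset$ and $\nm{Z}\leq6(t-1)$.

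Let $C'$ be a component of $G[C\setminus Z]$. It is a region, and it has no neighbour in some $A_i$. Let $A_i'$ be the component of $G[A_i\cup(C\setminus C')]$ containing $A_i$. Consider a leaf $v$ of $Z$. By minimality, the component of $G[(C\setminus Z)\cup\{v\}]$ containing $v$ has a neighbour in $A_i$. So $v$ has a neighbour in $A_i$, or is adjacent to a component of $G[C\setminus Z]$ that has one. That component is not $C'$, so $v\in A_i'$. Each vertex of $Z$ is joined to a leaf by a path in $Z$. Thus $Z\subseteq A_i'$.
\end{proof}

The \emph{quotient} of a partition of $V(G)$ is the graph obtained by identifying the vertices in each part.

\begin{thm}\label{thm:k3t}
Let $t\geq2$, and let $T$ be a rooted spanning tree of a connected $K_{3,t}$-minor-free graph $G$. Then $V(G)$ has a partition whose quotient has treewidth at most $3$, such that each part is covered by $6(t-1)$ root paths. In particular, $\tw(G,T)\leq24(t-1)$ and $\ltw(G)\leq24(t-1)$.
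\end{thm}

\begin{proof}
We create the parts one at a time and maintain the following invariant. Each component $C$ of the graph on the unassigned vertices is a region, and $N(C)$ is covered by at most three disjoint connected sets $A_i$ outside $C$, where each $N(C)\cap A_i$ is non-empty and lies within one part. Initially $C=V(G)$ and there are no sets $A_i$.

Consider such a component $C$. If there are at most two sets $A_i$, let the new part $Z$ consist of one vertex of $C$ with no proper ancestor in $C$, and use $Z$ as a further connected set. Otherwise let $Z$ be given by Lemma~\ref{lem:tripod}. For each component $C'$ of $G[C\setminus Z]$, replace the relevant $A_i$ by $A_i'$, and note that $N(C')\cap A_i'\subseteq Z$. In both cases the invariant is maintained, after discarding any sets that miss $N(C')$.

To $C$ assign the bag consisting of $Z$ and the at most three parts that meet $N(C)$. Make it the parent of the bags of the components $C'$. Each part that meets $N(C')$ is in the bag of $C$. So this is a tree decomposition of the quotient with width at most $3$. Replacing each part by its vertices gives $\tw(G,T)\leq24(t-1)$. The bound on $\ltw(G)$ follows from Lemma~\ref{lem:closed}.
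\end{proof}

\section{Graphs of Small Radius}

This section bounds $w(H,r)$. The key observation is that an apex vertex only needs to be adjacent to the diagonal of a grid. The next lemma is essentially due to Robertson, Seymour and Thomas~\cite{RST}. We include the construction because we need the diagonal.

\begin{lem}\label{lem:diag}
Every planar graph with at most $t$ vertices, where $t\geq2$, has a minor model in the $2t\times2t$ grid in which each branch set contains a diagonal vertex $(i,i)$.
\end{lem}

\begin{proof}
The graph is a minor of a Hamiltonian planar graph with at most $2t$ vertices~\cite{RST}. Let $v_1,v_2,\dots$ be a Hamilton cycle of the latter graph. Put $(i,i)$ in the branch set of $v_i$. First consider the edges on or inside the cycle. For $i<j$, give $(i,j)$ to $v_i$ if there is such an edge $v_iv_{j'}$ with $j'>j$, and give it to $v_j$ if there is such an edge $v_{i'}v_j$ with $i'<i$. By planarity these cases do not both occur. If $v_iv_j$ is itself such an edge, then $(i,j-1)$ belongs to $v_i$ and $(i+1,j)$ belongs to $v_j$. Give $(i,j)$ to $v_i$ if it is still free. Now the edge $v_iv_j$ is represented. Treat the edges outside the cycle in the same way, using the other side of the diagonal.
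\end{proof}

\begin{thm}\label{thm:grid}
Let $H$ be an apex graph with $t\geq2$ vertices, and let $r\geq1$. No $H$-minor-free graph with radius at most $r$ has a $24rt\times24rt$ grid minor.
\end{thm}

\begin{proof}
Suppose there is a model of this grid. Its diagonal is covered by $3t$ disjoint $8r\times8r$ subgrids, called \emph{blocks}. Take a shortest path from a central vertex to the model of each block, and let $D$ be the union of these paths. Then $D$ is connected and has at most $3tr+1$ vertices. Call a row or column \emph{clean} if its branch sets avoid $D$. At most $2(3tr+1)/(8r)\leq t$ blocks lack a clean row or a clean column. Choose $2t$ other blocks, and choose one clean row and one clean column through each.

These rows and columns give a $2t\times2t$ grid minor that avoids $D$. The model of each chosen block is connected, meets $D$, and meets only one chosen row and one chosen column. So, within the block, we can extend the branch set of the diagonal vertex until it is adjacent to $D$. By Lemma~\ref{lem:diag}, $H$ is a minor, with $D$ as the branch set of the apex vertex. This is a contradiction.
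\end{proof}

Chuzhoy and Tan~\cite{CT} proved that graphs with no $g\times g$ grid minor have treewidth $O^*(g^9)$. Thus Theorem~\ref{thm:grid} gives
\begin{equation}\label{eq:CT}
w(H,r)\in O^*(r^9t^9).
\end{equation}
Hajiaghayi~\cite{Haj} recently reduced the exponent in the grid theorem to $6$. His method gives more when a sparse graph is also excluded. The next lemma only changes the parameters in his argument; see Appendix~\ref{app} for the deduction.

\begin{lem}\label{lem:sparse}
Let $g,t\geq2$, and let $H$ be a graph with $t$ vertices and at most $4t$ edges. Every $H$-minor-free graph with no $g\times g$ grid minor has treewidth $O^*(gt^3)$.
\end{lem}

An apex graph with $t$ vertices has fewer than $4t$ edges. So Theorem~\ref{thm:grid} and Lemma~\ref{lem:sparse} give
\begin{equation}\label{eq:Haj}
w(H,r)\in O^*(rt^4).
\end{equation}

\section{Strips}

This section studies a linkage that is crossed by many disjoint connected sets. We show that if each set meets $12g+1$ of the paths, and the number of sets is a large enough polynomial in the number of paths, then there is a $K_g$-minor or a $g\times g$ grid minor. What matters is that $12g+1$ is linear in $g$. The degree of the polynomial only affects our constants.

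The first step puts the sets in order. The argument comes from proofs of the Grid Minor Theorem~\cite{RST,DJGT}.

\begin{lem}\label{lem:order}
Let $\mathcal Q$ be a family of disjoint connected sets in a graph, and let $|A|=|B|=k$. Among all linkages from $A$ to $B$, let $\mathcal P$ use the fewest edges that are not inside a member of $\mathcal Q$. Suppose that some path $P\in\mathcal P$ meets $kN^2$ members of a subfamily $\mathcal Q'$. Then there are $Q_1,\dots,Q_N\in\mathcal Q'$ such that, for $i<j$ and on every path of $\mathcal P$, each vertex of $Q_i$ precedes each vertex of $Q_j$.
\end{lem}

\begin{proof}
Let $U$ be the union of $\mathcal P$ and the subgraphs induced by the members of $\mathcal Q$. Order the $kN^2$ sets by their first vertex on $P$, and divide them into $N$ consecutive groups of size $kN$. For $i<N$, let $e_i$ be the edge by which $P$ first enters a set of group $i+1$. This edge is not inside a member of $\mathcal Q$. So, by the choice of $\mathcal P$, there is no linkage from $A$ to $B$ in $U-e_i$. By Menger's Theorem, some set $X_i$ of $k-1$ vertices meets all $A$--$B$ paths in $U-e_i$. It consists of one vertex from each path other than $P$.

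Deleting $X_i$ and $e_i$ splits each path of $\mathcal P$ into an initial part and a final part. No member of $\mathcal Q$ that avoids $X_i$ meets both an initial part and a final part. Fewer than $kN$ members meet $X_1\cup\dots\cup X_{N-1}$, so each group $i$ contains a set $Q_i$ that avoids this union. For $i<j$, the set $Q_i$ meets only initial parts for the $i$-th cut, and $Q_j$ meets only final parts.
\end{proof}

The next lemma is a simple fact about pebble motion~\cite{KMS}. Tokens occupy distinct vertices, and a \emph{slide} moves one token along an edge to an empty vertex.

\begin{lem}\label{lem:tokens}
Let $F$ be a connected graph with $12g+1$ vertices. Then at least one of the following holds:
\begin{enumerate}[(a)]
\item $F$ has a path on $2g+1$ vertices, all of degree $2$ in $F$;
\item there is a placement of $g$ tokens from which any two given tokens can be brought to adjacent vertices by slides.
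\end{enumerate}
\end{lem}

\begin{proof}
Call a vertex $c$ \emph{central} if $V(F)\setminus\{c\}$ has a partition $W_1,W_2$ into sets of size at least $2g$ such that each $W_i\cup\{c\}$ is connected. A centroid of a spanning tree is central, with $|W_1|,|W_2|\geq4g$. While the current vertex $c$ has degree $2$, add it to $W_1$ and move to its neighbour in $W_2$. For $2g$ moves the current vertex stays central. So (a) holds, or some central vertex $c$ has degree at least $3$.

In the latter case, say $c$ has two neighbours in $W_1$. A breadth-first search tree of $F[W_1\cup\{c\}]$ rooted at $c$ has at least two branches. Let $u$ be the neighbour of $c$ in a smallest branch, and place the tokens on the other branches, which have at least $g$ vertices in total. Move the tokens to $c$ one at a time, nearest first. Park the first of the two given tokens at $u$. Send each token other than these two to a deepest empty vertex in a fixed spanning tree of $F[W_2\cup\{c\}]$ rooted at $c$. When the second given token reaches $c$, the two are adjacent.
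\end{proof}

A \emph{strip} with $k$ rows and $N$ columns is a graph whose vertex set is a subset of $\{1,\dots,k\}\times\{1,\dots,N\}$, and whose edges are as follows. The vertices of each row, taken in order, form a path. The vertices of each column form a tree. Different columns may use different rows.

The first half of the next proof builds a path-of-sets system, in the spirit of \cite{CC,CT}. The second half uses a dichotomy between long corridors and branching, as in \cite{LS,CC}. Pebble motion was applied to linkages in \cite{FKMPW}, where Ramsey arguments make the columns identical. We use a monotonicity argument instead, which keeps the length polynomial.

\begin{lem}\label{lem:strip}
Let $g\geq2$ and $n:=12g+1\leq k$. Every strip $M$ with $k$ rows, $k^9$ columns and $n$ vertices in each column has $K_g$ or the $g\times g$ grid as a minor.
\end{lem}

\begin{proof}
Let $X_i$ be the set of rows used by column $i$. Take $kg^5$ disjoint windows, each of $nk^2$ consecutive columns. Call column $i$ \emph{typical} if every two rows in $X_i$ are used together by at least $n$ earlier columns and by at least $n$ later columns of its window. In one window, each pair of rows spoils at most $2n$ columns. So we can choose a typical column in each window.

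For chosen columns $u<v$, let $M_{uv}$ be the subgraph induced by columns $u,\dots,v$, minus the edges within column $u$ and within column $v$. The vertices of these two columns have degree at most $1$ in $M_{uv}$. Write $u\to v$ if $M_{uv}$ has a linkage from each subset of column $u$ to each subset of column $v$ of the same size.

Let $\mathcal X$ be a non-empty set of chosen columns, no two related by $\to$. We claim that
\[\Bigl|\bigcup_{i\in\mathcal X}X_i\Bigr|\geq|\mathcal X|+n-1.\]
This is clear if $|\mathcal X|=1$. Otherwise let $u$ and $v$ be the first and last members of $\mathcal X$. By Menger's Theorem, there are subsets $Y$ and $Y'$ of these two columns, and a set $\Sigma$ separating them in $M_{uv}$, with $|\Sigma|<|Y|=|Y'|\leq n$. Call a row \emph{intact} if it avoids $\Sigma$. Let $i\in\mathcal X$. Then $X_i$ contains an intact row. Any two rows of $X_i$ are used together by $n$ columns strictly between $u$ and $v$, and one of these columns avoids $\Sigma$. So the intact rows of $X_i$ lie in one component $K_i$ of $M_{uv}-\Sigma$. Both $Y$ and $Y'$ meet an intact row, so $K_u\neq K_v$. Split $\mathcal X$ into two non-empty sets according to whether $K_i=K_u$. A row used by both sets is not intact, so there are at most $n-1$ such rows. The claim follows by induction.

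Thus $|\mathcal X|\leq k$. Label each chosen column by the length of a longest $\to$-path ending there. Columns with equal labels are unrelated, so there is a path $u_1\to u_2\to\dots\to u_{g^5}$. Call column $u_j$ \emph{stage} $j$. Fix a linkage in $M_{u_ju_{j+1}}$ between the whole of stages $j$ and $j+1$, for each $j$. These linkages form $n$ disjoint paths, called \emph{wires}. Using the wires, identify each stage with one $n$-element set $V$. The tree of stage $j$ is now a tree $\tau_j$ on $V$.

Assume that $M$ has no $g\times g$ grid minor. Take $\binom g2$ consecutive \emph{phases}, each of $2g^3$ consecutive stages. Fix a phase, with last stage $b$. For a stage $j$ of this phase and a $g$-element set $Y\subseteq V$, let $E_j(Y)$ be the set of pairs $\{x,y\}\subseteq Y$ with the following property. Within columns $u_j,\dots,u_b$ there are $g$ disjoint paths, starting at $Y$ in stage $j$ and ending in stage $b$, such that the paths starting at $x$ and $y$ are joined by an edge. We show that $E_j(Y)$ contains all pairs when $j$ is the first stage of the phase. It then follows that $M$ has a $K_g$-minor: extend $g$ disjoint paths through the phases in turn, and make one prescribed pair adjacent in each phase.

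For $j<b$, the following hold.
\begin{enumerate}[(i)]
\item $|E_j(Y)|\geq|E_{j+1}(Y')|$ for all $Y$ and $Y'$, since $Y$ can be linked to $Y'$. Following the wires shows that $E_j(Y)\supseteq E_{j+1}(Y)$.
\item Each edge of $\tau_j$ with both ends in $Y$ is in $E_j(Y)$.
\item Suppose that $xy\in E(\tau_j)$, $x\in Y$ and $y\notin Y$. Then $E_j(Y)$ contains $E_{j+1}(Y-x+y)$ with $y$ renamed $x$, since we can step from $x$ to $y$ and then follow the wires.
\end{enumerate}
By (i), $e_j:=\max_Y|E_j(Y)|$ is non-increasing in $j$. It takes at most $\binom g2+1$ values. So it has the same value $e$ on $2g+1$ consecutive stages $j_0,\dots,j_0+2g$. By (i) again, if $j_0\leq j<j_0+2g$, then $E(Y):=E_j(Y)$ has size $e$ for every $Y$ and does not depend on $j$.

Let $F$ be the union of the $2g-1$ trees $\tau_{j_0},\dots,\tau_{j_0+2g-2}$. For these trees, the inclusion in (iii) is an equality. So a slide in $F$ does not change whether two tokens occupy a pair in $E(Y)$, where $Y$ is the set of occupied vertices. By (ii), adjacent tokens do occupy such a pair.

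Apply Lemma~\ref{lem:tokens} to $F$. In case (a), each of our $2g-1$ trees is a spanning tree of $F$, so it omits at most one edge of the path. Hence $g$ of the trees contain the same half of the path. With the corresponding wires they give a $g\times g$ grid minor, a contradiction. So (b) holds, and $e=\binom g2$. By (i), $E_j(Y)$ contains all pairs for every $Y$ at the first stage of the phase, as required.
\end{proof}

\section{Excluding an Apex Graph}\label{sec:apex}

This section proves the main result. We need two more tools. The first is due to Alon.

\begin{lem}[\cite{Alon}]\label{lem:alon}
Consider a finite family of non-empty subgraphs of a tree, each with at most $d$ components. Either $m$ of them are pairwise disjoint, or some set of at most $2d^2(m-1)$ nodes meets them all.
\end{lem}

The second is the random projection argument of Khandekar, Rao and Vazirani~\cite{KRV}.

\begin{lem}\label{lem:bisect}
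Consider $m$ partitions of a $2k$-element set $S$, each into classes of size at most $k$. Let $D(s,s')$ be the number of these partitions in which $s$ and $s'$ are in different classes, and let $\lambda:=16\ln(16k^2m)$. Then $S$ has a partition into $k$-element sets $A$ and $B$ such that $\sum_{ab}D(a,b)\geq mk/\lambda$ for every perfect matching between $A$ and $B$, where the sum is over the edges of the matching.
\end{lem}

\begin{proof}
Give each class of each partition an independent uniformly random sign. Let $\varphi(s)$ be the sum of the signs of the $m$ classes containing $s$. Let
\[W:=\min_\theta\sum_s(\varphi(s)-\theta)^2=\frac1{4k}\sum_{s,s'}(\varphi(s)-\varphi(s'))^2.\]
Then $\mathbb EW=\frac1{2k}\sum_{s,s'}D(s,s')\geq mk$, and always $W\leq2km^2$. The difference $\varphi(s)-\varphi(s')$ is a sum of $D(s,s')$ independent variables in $[-2,2]$ with mean zero. By Hoeffding's inequality and the union bound,
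\begin{equation}\label{eq:hoeffding}
(\varphi(s)-\varphi(s'))^2\leq\tfrac\lambda2D(s,s')\qquad\text{for all }s,s'\in S,
\end{equation}
except with probability at most $4k^2e^{-\lambda/16}=1/(4m)$. The exceptional outcomes contribute at most $mk/2$ to $\mathbb EW$. So some outcome satisfies \eqref{eq:hoeffding} and $W\geq mk/2$. Choose $A$, $B$ and $\theta$ so that $\varphi\leq\theta$ on $A$ and $\varphi\geq\theta$ on $B$. For every perfect matching,
\[\tfrac\lambda2\sum_{ab}D(a,b)\geq\sum_{ab}(\varphi(b)-\varphi(a))^2\geq\sum_s(\varphi(s)-\theta)^2\geq\tfrac12mk.\qedhere\]
\end{proof}

The following theorem is the heart of the paper.

\begin{thm}\label{thm:reduction}
Let $T$ be a rooted spanning tree of a connected graph $G$. Let $L:=\tw(G,T)\geq2$ and $r:=\lceil50\log L\rceil$, and let $d\geq1$ and $g\geq2$ be integers. Suppose that every minor of $G$ with radius at most $r$ has treewidth less than $d$, and has neither $K_g$ nor the $g\times g$ grid as a minor. Then
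\[L\leq600\,dr(g+r).\]
\end{thm}

\begin{proof}
Suppose not. Define
\[k:=\lfloor(L-1)/3\rfloor,\quad n:=12g+1,\quad m:=k^{20},\quad\lambda:=16\ln(16k^2m),\quad\Lambda:=2d^2mL.\]
Then $L\leq4k$ and $\lambda\leq400\ln k\leq6r$. Hence
\begin{equation}\label{eq:k}
k\geq150\,dr(g+r)\geq2\lambda d(r+n).
\end{equation}
In particular $d$, $n$ and $2\lambda$ are at most $k$, and so
\begin{equation}\label{eq:r}
2k+md(\Lambda+1)\leq k^{45}\leq2^{r-1}.
\end{equation}
Let $S$ be given by Lemma~\ref{lem:linked}. A \emph{blocker} is a pair $(Y,\mathcal C)$ such that:
\begin{itemize}
\item $Y$ is a closed set with $\nm{Y}\leq d$;
\item $\mathcal C$ is a family of at most $d$ disjoint regions $C$, each with $\nm{N(C)}\leq\Lambda$;
\item each component of $G-Y-\bigcup\mathcal C$ contains at most $k$ vertices of $S$.
\end{itemize}

\emph{Step 1: For each non-empty closed set $Z$ with $\nm{Z}\leq\Lambda$, some blocker $(Y,\mathcal C)$ has $Z\cap\bigcup\mathcal C=\emptyset$.}

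In $G/Z$, contract each component of $G-Z$ to a vertex. The resulting minor has radius at most $1+\log\Lambda\leq r$, so it has treewidth less than $d$. Give each of its vertices weight equal to the number of vertices of $S$ in its preimage. In any tree decomposition, some bag leaves only components with at most half the total weight. So some set of at most $d$ vertices has this property. Let $Y$ be the closure of the preimages of the anchors in this set. Let $\mathcal C$ consist of the components of $G-Z$ in this set. Each $C\in\mathcal C$ is a region with $N(C)\subseteq Z$, so $(Y,\mathcal C)$ is the desired blocker.

\emph{Step 2: There are blockers $(Y_1,\mathcal C_1),\dots,(Y_m,\mathcal C_m)$ such that the sets $\bigcup\mathcal C_j$ are pairwise disjoint.}

If some blocker has $\mathcal C=\emptyset$, repeat it $m$ times. Otherwise, by Lemma~\ref{lem:closed}, take a tree decomposition of $G$ with closed bags $B$ satisfying $\nm{B}\leq L$. For each blocker $(Y,\mathcal C)$, the nodes whose bags meet $\bigcup\mathcal C$ induce a subgraph with at most $d$ components. If $m$ of these subgraphs are pairwise disjoint, we are done. If not, then by Lemma~\ref{lem:alon}, at most $2d^2m$ nodes meet them all. The union $Z$ of their bags is closed, has $\nm{Z}\leq\Lambda$, and meets $\bigcup\mathcal C$ for every blocker. This contradicts Step~1.

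\emph{Step 3: A linkage that crosses many regions.}

Let $Z$ be the closure of the union of $S$, the sets $Y_j$, and the sets $N(C)$ for $C\in\mathcal C_1\cup\dots\cup\mathcal C_m$. Let $G':=G/Z$, and let $o'$ be the anchor containing $o$. By \eqref{eq:r}, each root path meets at most $r$ anchors, and each anchor is at distance at most $r-1$ from $o'$. The vertices of $S$ lie in distinct anchors, with which we identify them.

Let $\mathcal Q$ be the family of images in $G'$ of the regions in $\mathcal C_1\cup\dots\cup\mathcal C_m$. These images are connected. They are pairwise disjoint, because a vertical path cannot meet two disjoint regions. Since $N(C)\subseteq Z$ for each such region $C$, every edge of $G'$ that leaves a member of $\mathcal Q$ has an anchor as one of its ends.

The $j$-th blocker partitions $S$: take the intersections of $S$ with the components of $G-Y_j-\bigcup\mathcal C_j$, and put each remaining vertex of $S$ in its own class. Apply Lemma~\ref{lem:bisect} to these $m$ partitions to obtain $A$ and $B$. There is a linkage from $A$ to $B$ in $G'$. Otherwise, by Menger's Theorem, fewer than $k$ vertical paths would meet all $A$--$B$ paths in $G$, and their closure would contradict the choice of $S$. Choose such a linkage $\mathcal P$ with the fewest edges that are not inside a member of $\mathcal Q$.

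If the ends of $P\in\mathcal P$ are in different classes of the $j$-th partition, then $P$ meets the image of $Y_j\cup\bigcup\mathcal C_j$. So this happens for at least $mk/\lambda$ pairs $(P,j)$. The image of $Y_j$ has at most $dr$ vertices, so the sets $Y_j$ account for at most $mdr$ of these pairs. Call $Q\in\mathcal Q$ \emph{heavy} if it meets at least $n$ paths of $\mathcal P$. The other members of $\mathcal Q$ account for at most $mdn$ pairs. By \eqref{eq:k}, at least $mk/(2\lambda)$ pairs remain. Hence some path of $\mathcal P$ meets at least $m/(2\lambda)\geq k^{19}$ heavy sets.

\emph{Step 4: A strip in a minor of small radius.}

Apply Lemma~\ref{lem:order} with $N:=k^9$ to obtain heavy sets $Q_1,\dots,Q_N$ that occur in this order on every path of $\mathcal P$. Let $Q_i'$ be a connected subset of $Q_i$ that meets exactly $n$ paths of $\mathcal P$. Cut each path $P\in\mathcal P$ that meets some $Q_i'$ into consecutive segments, one for each $i$ such that $Q_i'$ meets $P$, where the segment for $i$ contains $V(P)\cap Q_i$. Distribute the vertices of $Q_i'$ that are on no path of $\mathcal P$ among the $n$ segments for $i$, keeping each of these sets connected. Contract all the sets so obtained. The resulting minor contains a strip with $k$ rows, $k^9$ columns and $n$ vertices in each column.

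Consider the segment of $P$ for $i$. If $P$ lies inside $Q_i$, then this segment contains a vertex of $S$, which is an anchor. Otherwise it contains an end of an edge that leaves $Q_i$. In both cases it contains a vertex at distance at most $r$ from $o'$. So the strip lies in the ball of radius $r$ about the image of $o'$. This ball is a minor of $G$ with radius at most $r$. By Lemma~\ref{lem:strip}, it has $K_g$ or the $g\times g$ grid as a minor, which is the desired contradiction.
\end{proof}

\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $H$ be an apex graph with $t\geq2$ vertices, and let $T$ be a rooted spanning tree of a connected $H$-minor-free graph $G$. Then
\[\tw(G,T)\leq c\,t\log^2t\cdot\bigl(w(H,\lceil c\log t\rceil)+1\bigr)\in O^*(t^5).\]
In particular, every $H$-minor-free graph has layered treewidth $O^*(t^5)$.
\end{thm}

\begin{proof}
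Assume that $L:=\tw(G,T)\geq2$, and let $r:=\lceil50\log L\rceil$. By Theorem~\ref{thm:grid}, and since $H$ is a subgraph of $K_t$, Theorem~\ref{thm:reduction} applies with $d=w(H,r)+1$ and $g=24rt$. Thus
\[L\leq15000\,tr^2\,(w(H,r)+1).\]
By \eqref{eq:CT}, $L\leq(t\log L)^{O(1)}$. Hence $L\leq t^{O(1)}$ and $r\in O(\log t)$, which proves the inequality. The bound $O^*(t^5)$ follows from \eqref{eq:Haj}, and the last claim follows from Lemma~\ref{lem:closed}.
\end{proof}

We record three consequences of the proof.
\begin{itemize}
\item Using \eqref{eq:CT} instead of \eqref{eq:Haj} gives the bound $O^*(t^{10})$, which does not depend on \cite{Haj} or on Appendix~\ref{app}.
\item A layering of a graph with radius $r$ has at most $2r+1$ non-empty layers. So $w(H,r)+1\leq(2r+1)\,\ell(H)$, which completes the proof of \eqref{eq:intro}. Thus, for every apex graph $H$, the inequality in Theorem~\ref{thm:main} is within a factor $O(t\log^3t)$ of the true value of $\ell(H)$.
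\item Theorem~\ref{thm:reduction} uses no grid theorem, and it always applies with $g=d+1$. So $\tw(G,T)$ is at most quadratic, up to logarithmic factors, in the treewidth of the minors of $G$ with radius $O(\log\tw(G,T))$.
\end{itemize}

\section{Product Structure, Queue Layouts and Nonrepetitive Colourings}\label{sec:app}

A graph $G$ is a subgraph of $J\boxtimes P\boxtimes K_m$, for some path $P$, if $G$ has a layering and a partition with quotient $J$ such that each part has at most $m$ vertices in each layer~\cite{DJMMUW}. Illingworth, Scott and Wood~\cite{ISW} proved that every $K_t$-minor-free graph $G$ is a subgraph of such a product with $\tw(J)\leq t-2$ and $m=\ltw(G)$. So Theorems~\ref{thm:k3t} and~\ref{thm:main}, applied to breadth-first search trees, give the following.

\begin{thm}\label{thm:product}
Let $t\geq2$.
\begin{enumerate}[(a)]
\item For each apex graph $H$ with $t$ vertices, every $H$-minor-free graph is a subgraph of $J\boxtimes P\boxtimes K_m$, where $\tw(J)\leq t-2$ and $m\in O^*(t^5)$.
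\item Every $K_{3,t}$-minor-free graph is a subgraph of $J\boxtimes P\boxtimes K_{6(t-1)}$, where $\tw(J)\leq3$.
\end{enumerate}
\end{thm}

The \emph{queue-number} $\qn(G)$ is the least number of colours for the edges of $G$ such that, in some vertex ordering, no two edges of the same colour are nested. The \emph{nonrepetitive chromatic number} $\pi(G)$ is the least number of colours for the vertices such that no path has the same colour sequence on its first and second halves. If $G\subseteq J\boxtimes P\boxtimes K_m$ and $\tw(J)\leq s$, then $\qn(G)\leq3m(2^s-1)+\frac32m$ by \cite{DJMMUW,Wie}, and $\pi(G)\leq4^{s+1}m$ by \cite{DEJWW}. Hence Theorem~\ref{thm:product}(b) implies:

\begin{thm}
For $t\geq2$, every $K_{3,t}$-minor-free graph $G$ satisfies
\[\qn(G)\leq135(t-1)\qquad\text{and}\qquad\pi(G)\leq1536(t-1).\]
\end{thm}

Both bounds are optimal up to a constant factor, since $\qn(K_{t+2})=\lfloor(t+2)/2\rfloor$ and $\pi(K_{t+2})=t+2$.

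Finally, a breadth-first search tree rooted at a central vertex shows that a graph of radius $r$ has treewidth at most $r\cdot\tw(G,T)$. So $w(H,r)\leq O^*(t^5)\cdot r$, improving the $t^{O(t)}r$ bound in \cite{HW}, and $w(K_{3,t},r)\leq24(t-1)r$.

\section{Reflections}

\noindent 1.~We have not determined $\ell(H)$ up to a constant factor for all $H$. The statement one would like is $\ell(H)\in O(w(H,1))$. It would be optimal for every $H$, because $w(H,1)+1\leq3\,\ell(H)$. Theorem~\ref{thm:k3t} proves it for $H=K_{3,t}$, since $w(K_{3,t},1)\geq t+1$. In general, Theorem~\ref{thm:main} falls short in two ways: the radius is logarithmic, and there is an extra factor of about $t$. This factor arises in Step~3 of Theorem~\ref{thm:reduction}, where each region of a blocker may carry about $t$ paths before a strip is forced.

\noindent 2.~As observed in \cite{DMW}, any bound on $\ell(H)$ gives a bound on the treewidth of graphs excluding a planar minor, by adding a dominant vertex to both graphs. There are graphs with treewidth $\Omega(g^2\log g)$ and no $g\times g$ grid minor~\cite{RST}. So $\ell(H)\in\Omega(t\log t)$ for some apex graphs $H$, and the linear bound for $K_{3,t}$ does not extend to all of them. The best upper bound we know on the treewidth of graphs excluding a $t$-vertex planar graph is $O^*(t^4)$, from Lemmas~\ref{lem:diag} and~\ref{lem:sparse}. Lowering our exponent below $4$ would improve that bound too.

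\noindent 3.~Theorem~\ref{thm:main} holds for every spanning tree, and the proof never chooses a layering. It would be interesting to know whether a well-chosen layering can do much better than a breadth-first one in a minor-closed class.

\appendix

\section{Excluding a Grid and a Sparse Graph}\label{app}

Here we deduce Lemma~\ref{lem:sparse} from known results. The argument is the one used in \cite{CT,Haj}, with parameters chosen to produce $H$ instead of a grid.

Two sets are \emph{linked} in a graph if any two subsets of equal size, one from each, are joined by a linkage. A \emph{path-of-sets system} of width $\kappa$ and length $h$ has disjoint connected subgraphs $C_1,\dots,C_h$, called \emph{clusters}. Each $C_i$ contains disjoint $\kappa$-element sets $A_i$ and $B_i$ that are linked in $C_i$. For $i<h$ there is a linkage from $B_i$ to $A_{i+1}$. These linkages are pairwise disjoint and internally avoid the clusters.

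The system is \emph{hairy} if each $C_i$ also has a linkage $\mathcal R_i$ from a $\kappa$-element set $X_i\subseteq V(C_i)\setminus(A_i\cup B_i)$ to a set $Y_i$ in a further subgraph $S_i$. Here $A_i$ and $X_i$ are linked in $C_i$, and any two disjoint subsets of $Y_i$ of equal size are joined by a linkage in $S_i$. Apart from the ends of the paths in $\mathcal R_i$, the new objects are disjoint from each other and from the rest of the system.

An \emph{$(A,B,Y)$-crossbar} of width $\rho$ consists of $\rho$ disjoint $A$--$B$ paths, and $\rho$ disjoint paths joining them to $Y$, one for each. Each joining path meets the $A$--$B$ paths only at its first vertex. A graph has \emph{expansion} $\alpha$ if at least $\alpha|X|$ edges leave each set $X$ containing at most half the vertices. We use the following results.
\begin{enumerate}[(A)]
\item \cite[Theorem~2.3]{CT} Treewidth $O^*(\kappa h^{48})$ forces a hairy system of width $\kappa$ and length $h$.
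\item \cite[Theorem~1.2]{Haj} For $p,\rho,q\geq2$, the following holds for all $\kappa$ above a threshold in $O^*(p\rho q)$. Let $A,B,Y$ be disjoint $\kappa$-element sets in a graph, where each vertex of $Y$ has degree $1$, and there are linkages from $A$ to $B$ and from $A$ to $Y$. Then the graph has an $(A,B,Y)$-crossbar of width $\rho$, or some minor has a path-of-sets system of width $p$ and length $q$.
\item \cite[Theorem~3.1]{CC} Let $g,t\geq2$, and let $A$ and $B$ be disjoint linked sets of equal size at least $(16g+10)t$ in a connected graph with no $g\times g$ grid minor. Then there are $t$ disjoint $A$--$B$ paths, any two of which are joined by a path that internally avoids all $t$ of them.
\item \cite{KRV} Let $\rho$ be even. One can adaptively choose $O(\log^2\rho)$ bisections of a $\rho$-element set so that, whichever perfect matching across each is returned, the union of the matchings is a multigraph with expansion $\Omega(1)$.
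\item \cite{CN} For some constant $c$, every $\rho$-vertex graph with expansion $\alpha\in(0,1)$ and maximum degree at most $\Delta$ contains, as a minor, every graph with at most $\frac{\rho}{c\log\rho}(\alpha/\Delta)^c$ vertices and edges.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
The simple graph underlying the multigraph in (D) has maximum degree $O(\log^2\rho)$ and expansion $\Omega(1/\log^2\rho)$. By (E), we can choose an even $\rho\in O^*(t)$ so that it always has an $H$-minor. Let $h\in O(\log^2\rho)$ be twice the number of bisections in (D). Let $p:=26gt$ and $q:=8t$, and let $\kappa\in O^*(gt^3)$ be as in (B). By (A), it suffices to show that a graph with no $g\times g$ grid minor, and with a hairy system of width $\kappa$ and length $h$, has an $H$-minor.

We use one observation twice. Suppose that the same number of disjoint $A_i$--$B_i$ paths is given in each odd cluster of a path-of-sets system. Since $A_i$ and $B_i$ are linked in each even cluster, these paths can be joined into disjoint paths that run through all the odd clusters.

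For each odd $i$, apply (B) to $C_i\cup\mathcal R_i$ with the sets $A_i,B_i,Y_i$. Suppose that some application gives a path-of-sets system of width $p$ and length $q$. Apply (C) to each of its $4t$ odd clusters, and join the resulting paths into $t$ disjoint paths. Each odd cluster can connect any prescribed two of them. Using one cluster for each edge of $H$ gives an $H$-minor.

Otherwise each odd cluster has a crossbar of width $\rho$. Join their $A_i$--$B_i$ paths into $\rho$ disjoint paths. For each odd $i$ and any bisection of these paths, the crossbar and $S_i$ give disjoint connections that form a perfect matching across the bisection. Choose the bisections by (D), and contract the $\rho$ paths. By the choice of $\rho$, the result has an $H$-minor.
\end{proof}

\end{document}
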